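# Generators with few latent variables: sharp approximation rates and optimal smoothness budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well an arbitrary probability measure on the unit ball of $\mathbb R^D$ can be approximated by the image of a $d$-dimensional uniform or Gaussian law under a map of $\beta$-Hölder norm at most $L$. For all $d,D$ and all $\beta,p\ge1$, the worst-case error in the Wasserstein distance $W_p$ is of exact order $L^{-1/\max\{\beta p,\ \beta D/d-1\}}$. In particular, for Lipschitz generators and $W_1$, using $D/2$ latent variables gives the same rate as using any larger number. We obtain the corresponding result for Hölder integral probability metrics of order between 1 and 2. There is no logarithmic factor at the transition between the two regimes, although one is unavoidable on Cantor sets. As an application, we identify the smallest smoothness budget with which a Wasserstein GAN is minimax optimal.

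**Keywords:** generative models, latent dimension, Wasserstein distance, space-filling maps, minimax rate.

## 1. Introduction

Many generative models produce a sample by drawing a simple latent variable and applying a map to it (Goodfellow et al., 2014; Arjovsky et al., 2017). Two features of this map are chosen before training. One is the number $d$ of latent variables, often far below the dimension $D$ of the data. The other is its regularity, on which statistical guarantees rely (Schreuder et al., 2021). These constraints compete, since a map from a small space must fold many times to cover a large one. For a latent law $\rho$ on $\mathbb R^d$, their combined effect is measured by
$$
\mathcal E_p(L)=\sup_{\mu}\ \inf_{g\in\mathcal H^\beta_L}W_p(g_\#\rho,\mu),\tag{1}
$$
where $\mu$ ranges over the probability measures on the unit ball of $\mathbb R^D$ and $\mathcal H^\beta_L$ is the Hölder ball of radius $L$.

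Neural networks can generate high-dimensional measures from low-dimensional noise, with errors quantified by the size of the network (Bailey and Telgarsky, 2018; Perekrestenko et al., 2020; Yang et al., 2022). Results in terms of regularity mostly concern curves. Chauffert et al. (2017) gave upper bounds for curves with bounded derivatives, and Ehler et al. (2021) studied Lipschitz curves under kernel discrepancies.

The closest work is that of Stéphanovitch et al. (2024), who analysed Lipschitz Wasserstein GANs with $d=1$. They related optimal generators to paths through the data that minimize the sum of squared steps. In higher latent dimension, Kobayashi and Kim (2024) consider Sobolev budgets, but fit only the image of the generator and not the mass it carries. Tanielian et al. (2020) and Salmona et al. (2022) use isoperimetry to show that Lipschitz generators must place mass between separated modes.

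To our knowledge, the order of (1) was not known for $d\ge2$, even for $\beta=p=1$. When $d=1$, a generator is essentially a tour of the support, and space-filling curves provide good tours (Steele, 1997). When $d\ge2$, the latent region assigned to one part of the support has many neighbours, and a transition must be paid for along its whole boundary.

This paper determines the order of (1) for all parameters. The main step is to represent every target exactly by a map with an optimal variation bound. This map is the composition of a space-filling surface with a Brenier map. An interpolation argument then converts the variation bound into smoothness.

Section 2 states the results and Section 3 presents the steps of the proof. Section 4 gives the application to estimation. Section 5 studies an example in which a logarithmic loss does occur. The remaining proofs are in the appendices.

## 2. Preliminaries and main results

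### 2.1 Setting

Let $I=[0,1]^d$, with Lebesgue measure $\lambda$. The latent law $\rho$ is either $\lambda$ or the standard Gaussian law on $\mathbb R^d$, and generators are defined on its support. We write $\mathbb B$ for the closed unit ball of $\mathbb R^D$ and $\mathcal P(K)$ for the set of probability measures on $K$.

**Definition 1.** For $\beta\ge1$ and $k=\lceil\beta\rceil-1$, set
$$
[g]_\beta=\sup_{u\ne v}\frac{\|\nabla^kg(u)-\nabla^kg(v)\|}{|u-v|^{\beta-k}},\qquad \|g\|_\beta=[g]_\beta+\sum_{j=0}^k\sup_u\|\nabla^jg(u)\|,
$$
with Euclidean operator norms. Let $\mathcal H^\beta_L=\{g:\|g\|_\beta\le L\}$.

Thus $[g]_1$ is the Lipschitz constant of $g$. Besides $W_p$, we use the Hölder integral probability metrics
$$
\zeta_\gamma(\nu,\mu)=\sup\Big\{\int f\,d(\nu-\mu)\ :\ f:\mathbb R^D\to\mathbb R,\ \|f\|_\gamma\le1\Big\}.
$$
All rates are expressed through the exponent
$$
m(p,s)=\max\Big\{\beta p,\ \frac{\beta s}{d}-1\Big\}.
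$$
Constants $c,C>0$ may change from line to line. They may depend on $d,D,\beta,p,\gamma$ and on the parameters describing the support, but never on $L$, $\mu$ or the number of points.

### 2.2 Main results

**Theorem 2.** *Let $d,D\ge1$, $\beta\ge1$ and $L\ge2$.*

*(i) For every $\mu\in\mathcal P(\mathbb B)$ there is a single $g\in\mathcal H^\beta_L$ such that, for all $p\in[1,\infty)$ and $\gamma\in[1,2]$,*
$$
W_p(g_\#\rho,\mu)\le CL^{-1/m(p,D)},\qquad \zeta_\gamma(g_\#\rho,\mu)\le CL^{-\gamma/m(\gamma,D)}.
$$
*If $\mu$ is supported on a Lipschitz image of $[0,1]^s$, then $D$ may be replaced by $s$, with constants independent of $D$.*

*(ii) For each of these losses there is $\mu\in\mathcal P(\mathbb B)$ such that every $g$ with $[g]_\beta\le L$ satisfies the reverse inequality, with a constant $c$ in place of $C$.*

Hence
$$
\mathcal E_p(L)\asymp\begin{cases}L^{-1/(\beta p)}&\text{if } d\ge D/(p+1/\beta),\\ L^{-d/(\beta D-d)}&\text{if } d\le D/(p+1/\beta).\end{cases}
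$$
In the first regime, no target is harder than two atoms, and additional latent variables do not improve the rate. For Lipschitz generators this regime starts at $d=D/2$ for $W_1$ and at $d=D/3$ for $W_2$.

The lower bounds follow from an estimate on the cost of memorizing a point cloud.

**Theorem 3.** *Let $\mu$ be uniform on $N\ge2$ points of $\mathbb B$ at mutual distance at least $r$. If $[g]_\beta\le L$, then for $p\ge1$ and $\gamma\in[1,2]$,*
$$
\min\Big\{\frac{W_p(g_\#\rho,\mu)^p}{r^p},\ \frac{\zeta_\gamma(g_\#\rho,\mu)}{r^\gamma}\Big\}\ \ge\ c\min\Big\{1,\ N^{1/d}\Big(\frac rL\Big)^{1/\beta}\Big\},
$$
*where $c$ does not depend on $D$.*

Our last approximation result assumes only a bound on covering numbers.

**Theorem 4.** *Let $K\subset\mathbb B$ be compact. Suppose that, for every $r\in(0,1]$, it is covered by at most $Ar^{-s}$ balls of radius $r$ centred in $K$. Then for $\mu\in\mathcal P(K)$, $p\ge1$ and $L\ge2$,*
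$$
\inf_{g\in\mathcal H^\beta_L}W_p(g_\#\rho,\mu)\le CL^{-1/m(p,s)}\times\begin{cases}(\log L)^{1/p}&\text{if } s/d=p+1/\beta,\\ 1&\text{otherwise,}\end{cases}
$$
*where $C$ does not depend on $D$. For every $s\in(0,D)$, there are such a set $K$ and a measure $\mu\in\mathcal P(K)$ for which the reverse inequality holds, up to a constant, for all $L\ge2$.*

The absence of a logarithm in Theorem 2 therefore cannot be deduced from covering numbers.

### 2.3 Oscillation and additional notation

We write $B(x,t)$ for an open ball. For a measurable $G:I\to\mathbb R^D$, let $\operatorname{osc}(G,B)$ be the essential supremum of $|G(u)-G(v)|$ over $u,v\in B\cap I$.

**Definition 5.** A finite family of balls $B_i=B(x_i,t_i)$, with $x_i\in I$ and $t_i\le1$, is *separated* if the balls $B(x_i,4t_i)$ are pairwise disjoint. For $q\ge1$, set
$$
V_q(G)=\sup\sum_i t_i^{d-1}\operatorname{osc}(G,B_i)^q,
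$$
where the supremum is over separated families.

Every separated family satisfies $\sum_it_i^d\le C$.

## 3. Walk-through of the proof of Theorem 2

### 3.1 Where the exponent comes from

We begin with an informal count. At resolution $r$, a target has about $r^{-D}$ clusters. Dividing the latent cube among them creates interfaces of total area about $r^{-D/d}$. A generator of norm $L$ needs a layer of width $(r/L)^{1/\beta}$ to move by $r$. The layers at this resolution therefore contribute
$$
r^p\min\{1,\ r^{-D/d}(r/L)^{1/\beta}\}
$$
to $W_p^p$. The largest of these terms is $L^{-p/m(p,D)}$.

When $D/d=p+1/\beta$, about $\log L$ scales contribute equally. To avoid this loss, we need one bound that controls all scales together. This is the role of $V_q$.

### 3.2 The upper bound

#### 3.2.1 An exact representation with bounded variation

The first ingredient is a space-filling map with the critical Hölder exponent. Its existence is a problem of Arnold, solved by Badger and Palmer using a lattice construction of Stong (1998). The lemma and the idea of its proof are theirs. We give the argument in Appendix A.1 for completeness.

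**Lemma 6.** *For $d<D$, there is a surjection $[0,1]^d\to[0,1]^D$ that is Hölder continuous with exponent $d/D$.*

This lemma lifts the target to the latent cube. There we can use a Brenier map, whose monotonicity controls its variation (Alberti and Ambrosio, 1999).

**Theorem 7.** *Let $q\ge1$, and let $F:I\to\mathbb R^D$ satisfy $|F(u)-F(v)|\le H|u-v|^{1/q}$. For every $\mu\in\mathcal P(F(I))$ there is $G:I\to\mathbb R^D$ such that*
$$
G_\#\lambda=\mu,\qquad V_q(G)\le CH^q,
$$
*where $C$ depends only on $d$.*

The proof is in Appendix A.2.

#### 3.2.2 From variation to smoothness

The map $G$ is usually discontinuous. We smooth it at a scale that depends on the location, in the manner of Whitney's extension (Stein, 1970, Chapter VI).

**Proposition 8.** *Let $G:I\to\mathbb B$ be measurable and let $L\ge2$. There are $g:I\to\mathbb R^D$ with $\|g\|_\beta\le C_0L$ and a separated family $B_i=B(x_i,t_i)$ with*
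$$
r_i:=Lt_i^\beta<\operatorname{osc}(G,B_i)
$$
*such that, for all $p\ge1$ and $\gamma\in[1,2]$,*
$$
W_p(g_\#\lambda,G_\#\lambda)^p\le C\Big(L^{-p}+\sum_it_i^dr_i^p\Big),\qquad
\zeta_\gamma(g_\#\lambda,G_\#\lambda)\le C\Big(L^{-\gamma}+\sum_it_i^dr_i^\gamma\Big).
$$
*The constants do not depend on $D$, and $C_0$ depends only on $d$ and $\beta$.*

The proof is in Appendix B.

#### 3.2.3 Proof of Theorem 2(i)

Let $q=\max\{1,D/d\}$. There is a $1/q$-Hölder map $F$ from $I$ onto $[-1,1]^D$. It is given by Lemma 6 if $d<D$, and by an affine map otherwise. Take $G$ from Theorem 7, and then $g$ from Proposition 8.

Put $m=m(p,D)=\max\{\beta p,\beta q-1\}$ and $r_*=L^{-1/m}$, so that $r_*\ge 1/L$. The balls with $r_i\le r_*$ contribute at most $Cr_*^p$ to $\sum_i t_i^dr_i^p$. For the other balls, $r_*<r_i<2$ and
$$
t_i^dr_i^p=L^{-1/\beta}\,t_i^{d-1}r_i^{p+1/\beta}\le CL^{-1/\beta}\max\{1,r_*^{p+1/\beta-q}\}\ t_i^{d-1}\operatorname{osc}(G,B_i)^q.
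$$
By the choice of $r_*$, we have $L^{-1/\beta}\max\{1,r_*^{p+1/\beta-q}\}=r_*^p$. Summing over $i$ and using $V_q(G)\le C$ gives $W_p(g_\#\lambda,\mu)\le Cr_*$. The same computation with $\gamma$ in place of $p$ bounds $\zeta_\gamma$.

If $\mu$ is supported on $\Psi([0,1]^s)$ with $\Psi$ Lipschitz, take $q=\max\{1,s/d\}$ and compose $\Psi$ with a $1/q$-Hölder surjection $I\to[0,1]^s$. The argument is otherwise unchanged.

For a Gaussian latent law, precompose $g$ with the coordinatewise Gaussian distribution function. This map sends $\rho$ to $\lambda$ and has bounded derivatives of all orders, so it changes $\|g\|_\beta$ by at most a constant factor.

Finally, we meet the budget by applying the construction with $L$ divided by a constant. For bounded $L$, the map $g=0$ suffices. ∎

### 3.3 The lower bound

The next lemma extends the isoperimetric obstruction of Tanielian et al. (2020) and Salmona et al. (2022) to all orders of smoothness, with the dependence on the number of clusters that we need. A bound on $[g]_\beta$ alone does not control the gradient of $g$, so the proof uses local polynomial approximation.

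**Lemma 9.** *Let $K_1,\dots,K_N\subset\mathbb R^D$, with $N\ge2$, be nonempty sets of diameter at most $Ar$ and mutual distance at least $r$. Let $U_i$ be the open $r/8$-neighbourhood of $K_i$. For $[g]_\beta\le L$ and $\nu=g_\#\rho$, put*
$$
\Delta=\sum_{i=1}^N\Big(\frac1N-\nu(U_i)\Big)_+,\qquad \eta=\min\Big\{1,\ N^{1/d}\Big(\frac rL\Big)^{1/\beta}\Big\}.
$$
*Then either $\Delta\ge1/8$ or $\nu(\mathbb R^D\setminus\bigcup_iU_i)\ge c\eta$. In both cases $\Delta\ge c\eta$. The constant depends only on $d,\beta,A$.*

The proof is in Appendix C.

**Proof of Theorem 3.** Apply Lemma 9 to the singletons $K_i=\{y_i\}$, where the $y_i$ are the atoms of $\mu$. Any coupling moves a mass at least $\Delta$ by at least $r/8$. Hence
$$
W_p(\nu,\mu)^p\ge(r/8)^p\Delta.\tag{2}
$$
Now fix a smooth radial function $0\le\varphi\le1$ with $\varphi(0)=1$ that vanishes outside the unit ball. Let
$$
f=c\,r^\gamma\sum_{i:\ \nu(U_i)<1/N}\varphi\big(8(\cdot-y_i)/r\big).
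$$
The summands have disjoint supports and $r\le2$, so $\|f\|_\gamma\le1$ for small $c$. Moreover, $\int f\,d(\mu-\nu)\ge cr^\gamma\Delta$. ∎

**Proof of Theorem 2(ii).** Two points at distance $1$ give $W_p^p\ge cL^{-1/\beta}$, which is the claim when $m(p,D)=\beta p$. Otherwise, set $r=L^{-1/(\beta D/d-1)}$ and choose an $r$-separated subset of $\mathbb B$ with $N\ge\max\{2,cr^{-D}\}$ points. Then $N^{1/d}(r/L)^{1/\beta}\ge c$, so Theorem 3 gives $W_p\ge cr$. The same argument applies to $\zeta_\gamma$. ∎

## 4. A direct application: the budget needed for optimal estimation

### 4.1 The estimator

Let $\mu_n$ be the empirical measure of $n$ independent observations from $\mu\in\mathcal P(\mathbb B)$. Consider any measurable choice of $\hat g\in\mathcal H^\beta_L$ such that
$$
W_p(\hat g_\#\rho,\mu_n)\le\inf_{g\in\mathcal H^\beta_L}W_p(g_\#\rho,\mu_n)+n^{-1/D}.
$$
For $p=1$, this is the Wasserstein GAN with all 1-Lipschitz functions as discriminators.

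Assume $D>2p$, and write $m=m(p,D)$. We use two known facts.

- Uniformly over $\mu\in\mathcal P(\mathbb B)$, we have $\mathbb EW_p(\mu_n,\mu)\le Cn^{-1/D}$ (Fournier and Guillin, 2015).
- Every estimator has worst-case $W_p$ risk at least $cn^{-1/D}$ over $\mathcal P(\mathbb B)$ (Singh and Póczos, 2018).

Applying Theorem 2(i) to $\mu_n$ gives
$$
W_p(\hat g_\#\rho,\mu)\le CL^{-1/m}+n^{-1/D}+W_p(\mu_n,\mu).
$$
Conversely, for the target of Theorem 2(ii), every generator in $\mathcal H^\beta_L$ has error at least $cL^{-1/m}$, whatever the data. We have proved the following.

**Theorem 10.** *For $D>2p$ and $L\ge2$,*
$$
\sup_{\mu\in\mathcal P(\mathbb B)}\mathbb EW_p(\hat g_\#\rho,\mu)\ \asymp\ \inf_{\tilde g}\sup_{\mu\in\mathcal P(\mathbb B)}\mathbb EW_p(\tilde g_\#\rho,\mu)\ \asymp\ L^{-1/m}+n^{-1/D},
$$
*where the infimum is over all estimators with values in $\mathcal H^\beta_L$. In particular, $\hat g_\#\rho$ attains the unconstrained minimax rate if and only if $L\gtrsim n^{m/D}$.*

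### 4.2 Discussion

For Lipschitz generators and $W_1$, the necessary and sufficient budget is $n^{1/d-1/D}$ when $d\le D/2$, and $n^{1/D}$ when $d\ge D/2$. For $d=1$, this is the order of the length of a shortest tour through the sample.

For $\beta=1$ and $d\le D/(p+1)$, the rate of Theorem 2 is exact for every target with a bounded density. Indeed, let $Q_0$ be a fixed cube with $\rho(Q_0)\ge15/16$. For $\varepsilon\le1$, the $\varepsilon$-neighbourhood of $g(Q_0)$ has volume at most $CL^d\varepsilon^{D-d}$. Its $\mu$-mass is therefore at most $1/2$ when $\varepsilon=cL^{-d/(D-d)}$, and this forces $W_1\ge7\varepsilon/16$.

We do not determine the rate for $\zeta_\gamma$ with $\gamma>2$. Our smoothing preserves local means, and this range would call for matching higher moments. Nor do we address the improvements available for smooth targets when $\beta>1$.

## 5. An example: Cantor sets and the critical logarithm

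This section proves the lower bound in Theorem 4. The upper bound is proved in Appendix D.

### 5.1 The target

Fix $0<s<D$, and let $\theta=2^{-D/s}<1/2$. Define
$$
K=\Big\{\frac{1-\theta}{\sqrt D}\sum_{j\ge0}\theta^j\epsilon_j\ :\ \epsilon_j\in\{0,1\}^D\Big\}\subset\mathbb B.
$$
Let $\mu$ be the law obtained from independent uniform digits $\epsilon_j$.

At level $j\ge1$, the set $K$ splits into $\theta^{-js}$ pieces of equal mass and diameter $\theta^j$. They are at mutual distance at least $\kappa\theta^j$, where $\kappa=(1-2\theta)/\sqrt D$. In particular, $K$ satisfies the covering assumption.

Let $[g]_\beta\le L$, $\nu=g_\#\rho$ and $\varepsilon=W_p(\nu,\mu)^p$. Write $\Delta_j$ for the quantity of Lemma 9 at level $j$. As in (2),
$$
\varepsilon\ge c\,\theta^{jp}\Delta_j,\qquad \Delta_j\ge c\min\{1,\ \theta^{-j(s/d-1/\beta)}L^{-1/\beta}\}.\tag{3}
$$
Taking $j=1$ gives $\varepsilon\ge cL^{-1/\beta}$. If $s/d>p+1/\beta$, take instead the first $j$ with $\theta^j\le L^{-1/(\beta s/d-1)}$. This gives $\varepsilon\ge cL^{-p/m(p,s)}$. The two non-critical cases follow.

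### 5.2 The critical case

Suppose that $s/d=p+1/\beta$. We may assume that $L$ is large and that $\varepsilon\le L^{-1/\beta}\log L$.

Consider the levels $j\ge1$ with $\theta^{jp}\ge L^{-1/(2\beta)}$. There are at least $c\log L$ of them. For each, (3) gives $\Delta_j<1/8$. The second alternative of Lemma 9 must then hold:
$$
\nu\{y:\operatorname{dist}(y,K)\ge\kappa\theta^j/8\}\ge c\,\theta^{-jp}L^{-1/\beta}.
$$
Summing a geometric series for each $y$, we obtain
$$
\varepsilon\ge\int\operatorname{dist}(y,K)^p\,d\nu(y)\ge c\sum_{j\ge1}\theta^{jp}\,\nu\{\operatorname{dist}(\cdot,K)\ge\kappa\theta^j/8\}\ge cL^{-1/\beta}\log L.
$$
This is the claimed bound. ∎

### 5.3 Further remarks

The set $K$ has gaps at every location and scale, and a generator pays to cross all of them. A measure can have so many gaps only by giving up dimension. Theorem 7 shows that, when the rate is measured against the full dimension $D$, the costs of the different scales are always summable.

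## References

G. Alberti and L. Ambrosio. A geometrical approach to monotone functions in $\mathbb R^n$. *Math. Z.*, 1999.

M. Arjovsky, S. Chintala and L. Bottou. Wasserstein generative adversarial networks. *ICML*, 2017.

M. Badger and K. Palmer. Space-filling surfaces: sharp Hölder continuous parameterizations from squares to cubes. Preprint.

B. Bailey and M. Telgarsky. Size-noise tradeoffs in generative networks. *NeurIPS*, 2018.

Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. *Comm. Pure Appl. Math.*, 1991.

N. Chauffert, P. Ciuciu, J. Kahn and P. Weiss. A projection method on measures sets. *Constr. Approx.*, 2017.

M. Ehler, M. Gräf, S. Neumayer and G. Steidl. Curve based approximation of measures on manifolds by discrepancy minimization. *Found. Comput. Math.*, 2021.

N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields*, 2015.

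I. Goodfellow et al. Generative adversarial nets. *NeurIPS*, 2014.

F. Kobayashi and Y.-H. Kim. Monge–Kantorovich fitting with Sobolev budgets. Preprint, 2024.

D. Perekrestenko, S. Müller and H. Bölcskei. Constructive universal high-dimensional distribution generation through deep ReLU networks. *ICML*, 2020.

A. Salmona, V. De Bortoli, J. Delon and A. Desolneux. Can push-forward generative models fit multimodal distributions? *NeurIPS*, 2022.

N. Schreuder, V.-E. Brunel and A. Dalalyan. Statistical guarantees for generative models without domination. *ALT*, 2021.

S. Singh and B. Póczos. Minimax distribution estimation in Wasserstein distance. Preprint, 2018.

J. M. Steele. *Probability Theory and Combinatorial Optimization*. SIAM, 1997.

E. M. Stein. *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press, 1970.

A. Stéphanovitch, U. Tanielian, B. Cadre, N. Klutchnikoff and G. Biau. Optimal 1-Wasserstein distance for WGANs. *Bernoulli*, 2024.

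R. Stong. Mapping $\mathbb Z^r$ into $\mathbb Z^s$ with maximal contraction. *Discrete Comput. Geom.*, 1998.

U. Tanielian, T. Issenhuth, E. Dohmatob and J. Mary. Learning disconnected manifolds: a no GAN's land. *ICML*, 2020.

Y. Yang, Z. Li and Y. Wang. On the capacity of deep generative networks for approximating distributions. *Neural Networks*, 2022.

## Appendix A. Proofs of the representation results (Section 3.2.1)

### A.1 Proof of Lemma 6

Hölder exponents multiply under composition, so it suffices to treat $D=d+1$. Let $b=2^d$.

**A planar curve.** The unit square has level $0$. Divide each square of level $n$ into $b^2$ equal squares, and give level $n+1$ to the $2b$ squares along its two diagonals. An *arm* of a square is a segment from its centre to a corner.

Let $\Gamma_0:[0,1]\to[0,1]^2$ run out and back along the four arms of the unit square, in eight moves of equal duration. Each move of $\Gamma_n$ follows an arm of a level-$n$ square, and so crosses $b/2$ squares of level $n+1$ diagonally. To obtain $\Gamma_{n+1}$, replace each crossing by four moves:

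1. from the entry corner to the centre;
2. from the centre to the corner on the left;
3. back to the centre;
4. from the centre to the exit corner.

Each move is thus replaced by $2b$ moves, to which we give equal durations. By induction, $\Gamma_n$ traverses every arm of every level-$n$ square in both directions.

A move of $\Gamma_n$ lasts $(2b)^{-n}/8$. During that time, all later curves stay in the same square of side $b^{-n}$, and they have the same endpoints. Hence $\Gamma_n$ converges uniformly to a curve $\Gamma=(X,Z)$ with Hölder exponent $\log b/\log(2b)=d/(d+1)$.

The image of $\Gamma$ contains the lower-left corner of every level-$n$ square. These corners are the points
$$
\Big(\sum_{j=1}^nx_jb^{-j},\ \sum_{j=1}^nz_jb^{-j}\Big),\qquad x_j\in\{0,\dots,b-1\},\quad z_j\in\{x_j,\ b-1-x_j\}.
$$
Since $b$ is even, the two possible values of $z_j$ have opposite parity.

**The surjection.** Let $\Lambda(y)=2\operatorname{dist}(y,\mathbb Z)$, and define
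$$
F(u)=\Big(X(u_1),\dots,X(u_d),\ \Lambda\Big(\sum_{i=1}^d2^{i-1}Z(u_i)\Big)\Big).
$$
This map has Hölder exponent $d/(d+1)$.

Fix $n$, and prescribe the digits $x_j^{(i)}$, $j\le n$, of the first $d$ coordinates. With the corresponding corners,
$$
b^n\sum_{i=1}^d2^{i-1}Z(u_i)=\sum_{i=1}^d\sum_{j=1}^nz_j^{(i)}\,2^{\,i-1+d(n-j)}.
$$
The exponents take each value in $\{0,\dots,dn-1\}$ exactly once, and the parity of each coefficient can be chosen freely. Choosing the coefficients in increasing order of exponent, we can reach any residue modulo $2^{dn}=b^n$. The image of $F$ is therefore dense in $[0,1]^{d+1}$. Being compact, it is the whole cube. ∎

### A.2 Proof of Theorem 7

A continuous map on a compact metric space has a Borel right inverse on its image. Hence there is $\tilde\mu\in\mathcal P(I)$ with $F_\#\tilde\mu=\mu$.

By the theorem of Brenier (1991), there is a convex function $\psi:\mathbb R^d\to\mathbb R$ with $\nabla\psi\in I$ almost everywhere and $(\nabla\psi)_\#\lambda=\tilde\mu$. Set $G=F\circ\nabla\psi$. Then $G_\#\lambda=\mu$, and
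$$
\operatorname{osc}(G,B)^q\le H^q\operatorname{osc}(\nabla\psi,B).
$$
It remains to prove that $V_1(\nabla\psi)\le C$.

Mollifying $\psi$ preserves convexity and the range condition, and the gradients converge almost everywhere. For a fixed separated family, we may therefore assume that $\psi$ is smooth.

Consider a ball $B(x,t)$, and let
$$
v(y)=\psi(x+y)-\psi(x)-\langle\nabla\psi(x),y\rangle\ge0.
$$
Let $a(s)$ be the mean of $v$ on the sphere of radius $s$ about $0$. This mean is nondecreasing in $s$. Convexity and Jensen's inequality on balls of radius $2t$ give
$$
t\sup_{B(0,t)}|\nabla v|\le\sup_{B(0,2t)}v\le\frac{2^d}{|B(0,4t)|}\int_{B(0,4t)}v\le2^da(4t).
$$
Also $v(y)\le\langle\nabla v(y),y\rangle$, so the divergence theorem yields
$$
a(s)\le Cs^{2-d}\int_{B(x,s)}\operatorname{div}\nabla\psi.
$$
Combining the two estimates,
$$
t^{d-1}\operatorname{osc}(\nabla\psi,B(x,t))\le C\int_{B(x,4t)}\operatorname{div}\nabla\psi.
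$$
The integrand is nonnegative. For a separated family, the enlarged balls are disjoint and lie in $B(0,\sqrt d+4)$. The integral over this last ball is a boundary flux, which is bounded because $|\nabla\psi|\le\sqrt d$. ∎

## Appendix B. Proof of the smoothing estimate (Proposition 8)

### B.1 The local scale

Let $\tau=L^{-2/\beta}$. Call a pair $(x,t)$, with $x\in I$ and $t\ge\tau$, *rough* if $\operatorname{osc}(G,B(x,t))>Lt^\beta$. Oscillations are at most $2\le L$, so every rough pair has $t<1$. Define
$$
h(y)=\max\Big\{\tau,\ \sup_{(x,t)\text{ rough}}\big(t-|y-x|\big)\Big\}.
$$
The function $h$ is 1-Lipschitz and takes values in $[\tau,1]$. By construction,
$$
\operatorname{osc}(G,B(y,t))\le Lt^\beta\qquad\text{for } y\in I,\ t>h(y).\tag{4}
$$

Apply the Vitali covering lemma to the balls $B(x,4t)$ with $(x,t)$ rough. It gives a separated family $B_i=B(x_i,t_i)$ of rough balls, finite because $t_i\ge\tau$. Each of the balls $B(x,4t)$ meets some $B(x_i,4t_i)$ with $t\le2t_i$.

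If $h(y)>\tau$, there is a rough pair with $t-|y-x|>h(y)/2$. For the corresponding index $i$, we have $|y-x_i|\le14t_i$ and $h(y)\le4t_i$. Since $L\tau^\beta=1/L$, it follows that for every $p\ge1$,
$$
\int_I(Lh^\beta)^p\le L^{-p}+C\sum_it_i^dr_i^p.\tag{5}
$$

### B.2 The generator

Write $\delta_Q$ for the diameter of a cube $Q$. Let $\mathcal Q$ be the finite partition of $I$ into the maximal dyadic cubes satisfying $10\delta_Q\le\min_Qh$. The cube $I$ itself does not satisfy this condition. Maximality and the Lipschitz property therefore give
$$
9\delta_Q\le h\le23\delta_Q\quad\text{on the concentric double }2Q.
$$
Thus the cubes $2Q$ have bounded overlap, and two that intersect have diameters within a factor $3$. Consequently, there is a smooth partition of unity $(\phi_Q)$ on $I$, with $\phi_Q$ supported in $2Q$ and $\|\nabla^j\phi_Q\|\le C\delta_Q^{-j}$ for $j\le k+1$.

Let $c_Q$ be the mean of $G$ on $Q$, and put $r_Q=L\delta_Q^\beta$. Apply (4) at the centre of $Q$ with $t=24\delta_Q$. This gives
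$$
|G-c_Q|\le Cr_Q\ \text{ a.e. on }Q,\qquad |c_{Q'}-c_Q|\le Cr_Q\ \text{ whenever }2Q'\cap Q\ne\emptyset.
$$

Choose smooth functions $\chi_Q$ supported in the interior of $Q$, with mean $1$ on $Q$ and $\|\nabla^j\chi_Q\|\le C\delta_Q^{-j}$. Define
$$
g_0=\sum_Q\phi_Qc_Q,\qquad g=g_0+\sum_Q\frac{\chi_Q}{|Q|}\int_Q(G-g_0).
$$
Then $|g|\le C$, and $g$ has mean $c_Q$ on each $Q$. On $Q$ we have $g_0-c_Q=\sum_{Q'}\phi_{Q'}(c_{Q'}-c_Q)$, so
$$
\|\nabla^j(g-c_Q)\|\le CL\delta_Q^{\beta-j}\quad\text{on }Q,\qquad 0\le j\le k+1.\tag{6}
$$

By (6), the derivatives of $g$ of order at most $k$ are bounded by $CL$. If $\beta$ is an integer, the case $j=k+1$ also gives $[g]_\beta\le CL$.

Otherwise $k\ge1$, and we distinguish two cases. If $|u-v|\le h(u)/2$, then $h$ is comparable to $h(u)$ on the segment $[u,v]$, and
$$
\|\nabla^kg(u)-\nabla^kg(v)\|\le CLh(u)^{\beta-k-1}|u-v|\le CL|u-v|^{\beta-k}.
$$
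If $|u-v|>h(u)/2$, then $h(u),h(v)\le3|u-v|$, and the same bound follows from (6) with $j=k$. Hence $\|g\|_\beta\le C_0L$.

### B.3 The error

We have $|g-G|\le CLh^\beta$ almost everywhere. Together with (5), this proves the bound on $W_p$. It also proves the bound on $\zeta_1$, since $\zeta_1\le W_1$.

For $\gamma\in(1,2]$ and $\|f\|_\gamma\le1$,
$$
|f(z)-f(c_Q)-\langle\nabla f(c_Q),z-c_Q\rangle|\le|z-c_Q|^\gamma.
$$
Both $g$ and $G$ have mean $c_Q$ on $Q$, so the affine terms cancel:
$$
\Big|\int_Q\big(f(g)-f(G)\big)\Big|\le C|Q|\,r_Q^\gamma.
$$
Summing over $Q$ and using (5) concludes the proof. ∎

## Appendix C. Proof of the isoperimetric estimate (Lemma 9)

Fix a cube $Q_0$ with $\rho(Q_0)\ge15/16$ on which the density of $\rho$ is bounded above and below. Divide it into equal closed cubes of side $w$, taking $w$ as large as possible subject to $L(\sqrt d\,w)^\beta\le r/32$. Then
$$
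w\ge c\min\{1,(r/L)^{1/\beta}\}.\tag{7}
$$
On each small cube, $g$ is within $r/32$ of a Taylor polynomial of degree at most $k$.

Call a small cube *pure, with label $i$,* if $g$ maps it into the open $r/3$-neighbourhood of $K_i$. Call the other cubes *mixed*. Write $K=\bigcup_iK_i$.

### C.1 Mixed cubes send mass into the gaps

We claim that $\operatorname{dist}(g,K)\ge r/8$ on a fraction at least $c$ of every mixed cube.

Rescale the cube to $I$, and let $P$ be the polynomial approximation. Set
$$
\omega=\max_l\max_I|\partial_lP|,\qquad a=\frac1{4d(k+1)^2},\qquad M=\frac{2A+2}{a}.
$$

**Case 1: $\omega\le Mr$.** The image of the cube is connected, and the $r/3$-neighbourhoods of the $K_i$ are disjoint. So there is a point $u_0$ with $\operatorname{dist}(g(u_0),K)\ge r/3$. If $|u-u_0|_\infty\le1/(8dM)$, then
$$
\operatorname{dist}(g(u),K)\ge\frac r3-\frac r{16}-\frac r8\ge\frac r8.
$$
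This proves the claim in this case.

**Case 2: $\omega>Mr$.** Choose $l$ and a point at which $z=\partial_lP$ has norm $\omega$. Markov's inequality for polynomials, applied to every scalar projection, gives $|\partial_{l'}\partial_lP|\le2k^2\omega$. Hence $|\partial_lP-z|\le\omega/2$ on a subcube of side $a$. Along any segment of this subcube in direction $l$,
$$
\frac\omega2|t-t'|\le|P(t)-P(t')|\le\frac{3\omega}2|t-t'|.
$$

On such a segment, let $S_i=\{t:\operatorname{dist}(P(t),K_i)\le r/4\}$. These closed sets have diameter at most $(2A+1)r/\omega$ and mutual distance at least $r/(3\omega)$.

Consider a subinterval of length $T=(2A+2)r/\omega$. If it meets at most one $S_i$, a part of it of measure at least $r/\omega$ avoids all of them. If it meets two, it contains a gap of length at least $r/(3\omega)$.

Since $T<a$, disjoint subintervals of length $T$ fill at least half of the segment. Therefore a fraction at least $1/(12A+12)$ of the segment avoids $\bigcup_iS_i$. At these points, $\operatorname{dist}(g,K)\ge r/4-r/32\ge r/8$. Fubini's theorem proves the claim.

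### C.2 Counting mixed cubes

Let $E_0$ be the union of the mixed cubes, and let $E_i$ be the union of the pure cubes with label $i$. By the claim,
$$
\nu\Big(\mathbb R^D\setminus\bigcup_iU_i\Big)\ge c\,\rho(E_0).\tag{8}
$$
We may therefore assume that $\Delta<1/8$ and $\rho(E_0)<1/16$.

The sets $g^{-1}(U_i)$ are disjoint, and $g^{-1}(U_i)$ meets no pure cube with a label other than $i$. Hence
$$
\sum_{i=1}^N\Big(\frac1N-\rho(E_i)\Big)_+\le\Delta+\rho(E_0)+\rho(Q_0^c)<\frac14.
$$
Equivalently, $\sum_{i\ge1}\min\{\rho(E_i),1/N\}>3/4$. As $N\ge2$, this also gives $\rho(Q_0\setminus E_i)\ge1/4$ for every $i\ge1$.

The relative isoperimetric inequality in the cube states that
$$
\operatorname{Per}(E;Q_0)\ge c\min\{|E|,|Q_0\setminus E|\}^{(d-1)/d}
$$
whenever $0<|E|<|Q_0|$, with perimeter measured in the interior of $Q_0$. Applying it to the nonempty $E_i$,
$$
\sum_{i\ge1}\operatorname{Per}(E_i;Q_0)\ge cN^{1/d}\sum_{i\ge1}\min\{\rho(E_i),1/N\}\ge cN^{1/d}.
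$$

Adjacent pure cubes share a point, so they have the same label. Every face counted on the left is therefore a face of a mixed cube, and the sum is at most $2d|E_0|/w$. Thus $\rho(E_0)\ge cwN^{1/d}$. With (7) and (8), this proves the alternative.

The last assertion of the lemma follows from $\Delta\ge1-\sum_i\nu(U_i)$. ∎

## Appendix D. Proof of the upper bound in Theorem 4

As in Section 3.2.3, it suffices to treat $\rho=\lambda$ with a budget of $CL$.

### D.1 The representation

For $j\ge0$, let $Z_j\subset K$ be a $2^{-j}$-net with at most $N_j=A2^{js}$ points. Choose $J$ with $2^{-J}\le1/L$. At the cost of an error $1/L$, we may assume that $\mu$ is supported on $Z_J$.

Attach each point of $Z_{j+1}$ to a nearest point of $Z_j$, and list $Z_J$ in depth-first order. For every $j\ge0$, this list splits into at most $N_j$ consecutive blocks of diameter at most $2^{2-j}$. For $j>J$, the blocks are singletons.

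Divide $[0,1]$ into consecutive intervals of lengths $\mu(\{z\})$, in the order of the list. Let $\sigma:I\to[0,1]$ interleave the binary digits of the coordinates. Up to null sets, $\sigma$ preserves measure and maps dyadic cubes onto dyadic intervals. Set $G(u)=z$ when $\sigma(u)$ belongs to the interval of $z$. Then $G_\#\lambda=\mu$.

### D.2 A bound at one scale

Consider disjoint balls centred in $I$, with radii $t_i\in[t,2t]$ where $t\le1$, on each of which $G$ oscillates by more than $2^{2-j}$. We claim that
$$
\sum_it_i^d\le Ct\,N_j^{1/d}.\tag{9}
$$
For $d=1$, each ball contains an endpoint of a level-$j$ block, and (9) follows.

Let $d\ge2$, and let $\ell$ be the dyadic length in $(t/2,t]$. Say that a dyadic cube is *cut* if the interior of its image under $\sigma$ contains an endpoint of a level-$j$ block. There are at most $N_j$ cut cubes of each size.

Starting from $I$, repeatedly subdivide every cut cube of side larger than $\ell$. The resulting partition has at most $2^d\min\{N_j,2^{ad}\}$ cubes of side $2^{-a}$.

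None of our balls fits inside a cube of side $\ell$. None fits inside an uncut cube either, because $G$ oscillates by at most $2^{2-j}$ there. Each ball therefore lies within distance $4t$ of the boundary of a cube of the partition. Comparing volumes,
$$
\sum_it_i^d\le Ct\sum_{a\ge0}\min\{N_j,2^{ad}\}\,2^{-a(d-1)}\le Ct\,N_j^{1/d}.
$$

### D.3 Conclusion

Apply Proposition 8 to $G$, and group the balls according to $r_i\in(2^{2-j},2^{3-j}]$, $j\ge2$. Each group satisfies (9) with $t=(2^{2-j}/L)^{1/\beta}$. It also satisfies $\sum_it_i^d\le C$. Therefore
$$
W_p(g_\#\lambda,\mu)^p\le CL^{-p}+C\sum_{j\ge2}2^{-jp}\min\big\{1,\ 2^{j(s/d-1/\beta)}L^{-1/\beta}\big\}.
$$
The last sum is at most a constant times:

- $L^{-1/\beta}$ if $s/d<p+1/\beta$;
- $L^{-1/\beta}\log L$ if $s/d=p+1/\beta$;
- $L^{-p/(\beta s/d-1)}$ if $s/d>p+1/\beta$.

Taking $p$-th roots gives the result. ∎
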